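# Nonperturbative and Next-Order Results for the Coulomb Blockade Peak Splitting of Two Tunnel-Coupled Quantum Dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two equivalent quantum dots joined by a finite number $N_{\rm ch}$ of channels, the fractional peak splitting $f$ has been known analytically through a few terms of its expansions about channel conductance $g=0$ and $g=1$. We obtain results for the whole range of $g$. In the wide-band model with any $N_{\rm ch}$, we prove that $f$ is a nondecreasing function of each channel's conductance. For one and two channels, we solve exactly a model with a retarded charging interaction and prove that it gives a closed-form upper bound on the physical $f$. The same solution allows us to extend the two-channel strong-coupling expansion by a full order. The new $(1-g)^2\ln(1-g)$ and $(1-g)^2$ terms are expressed through two explicit integrals.

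## I. Introduction

As the barrier between two identical quantum dots is lowered, each Coulomb blockade conductance peak splits in two. The ratio $f$ of the splitting to its saturation value measures how much of the single-dot blockade has been lost. When the differential charging energy $U_2$ lies far above the level spacing $\delta$ and far below the bandwidth $W$, $f$ depends only on the dimensionless conductances of the interdot channels [1–3].

For $N_{\rm ch}$ equal and weakly conducting channels, Golden and Halperin [1] found

$$f\approx0.1405\,N_{\rm ch}g+0.1491\,N_{\rm ch}g^2-0.009798\,N_{\rm ch}^2g^2 .\tag{1}$$

For two nearly open channels, they added a linear term to Matveev's logarithm [4]. With $R=1-g$ and $\gamma$ Euler's constant, their result is

$$f=1+\frac{16e^\gamma}{\pi^3}\,[R\ln R-c_1R]+\dots,\qquad c_1\approx0.46 .\tag{2}$$

Later work has advanced in other directions. The weak-coupling series is known to third order for $N_{\rm ch}\to\infty$ [5]. Nazarov derived the effective action of an arbitrary junction and estimated the blockade at large total conductance [6]. Lukyanov proposed exact scaling functions for the limit of very weak blockade, up to cut-off-dependent constants [7]. Intermediate conductances have been studied numerically [8]. For two channels, recent analytic work remains at leading order in the reflection amplitude [9], and we know of no term beyond Eq. (2).

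Two gaps therefore remain. First, Eqs. (1) and (2) do not constrain the curve between their limits, and do not even show that it is monotonic. Second, the next term of Eq. (2) requires the relation between the bosonized barrier strength and $g$ beyond leading order, where that relation depends on the cut-off.

This paper addresses both. We prove that $f$ is monotonic for any $N_{\rm ch}$ and that, for two equal channels,

$$f\le\frac12+\frac4{\pi^2}\sum_{m\ {\rm odd}}\frac{(2g-1)^m}{m^2},\qquad0\le g\le1 .\tag{3}$$

We then derive the $R^2\ln R$ and $R^2$ corrections to Eq. (2), which appear in Eq. (27).

The proofs use Ginibre's method of duplicated variables [10], which has been applied to twisted XY models, sine-Gordon theories, and lattice Gaussians [11]. Correlation inequalities have also been used for the $N_{\rm ch}\to\infty$ action, which is a long-range XY model [12]. At finite $N_{\rm ch}$, the statistical weight is instead a fermion determinant. The new step is to show that this determinant has the positivity that Ginibre's method requires.

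Section II proves a comparison inequality, and Sec. III combines it with an exact solution to obtain Eq. (3). Section IV extends the strong-coupling expansion. It is an asymptotic calculation of the same kind as in Ref. 1, with the remainder estimated by power counting. Section V discusses universality, Sec. VI concludes, and two appendices supply details.

## II. Arbitrary Coupling for Arbitrary $N_{\rm ch}$

We use the hopping model of Ref. 1, with charging energy $U_2(\hat n-\rho/2)^2$, and allow each channel its own conductance $g_\sigma$. If $E(\rho)$ is the ground-state energy, then

$$1-f_\rho=\frac{E(\rho)-E(0)}{U_2\rho^2/4}\quad(0<\rho\le1),\qquad f=f_{\rho=1}.\tag{4}$$

### A. The Phase Representation

We decouple the charging energy in the standard way [6,13], using a phase $\phi(\tau)$ with action $\int_0^\beta d\tau\,\dot\phi^2/4U_2$. Integrating out the electrons gives, up to a $\rho$-independent factor,

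$$Z(\rho)=\sum_{w\in\mathbb Z}e^{-\varepsilon w^2/2+i\pi\rho w}\Big\langle\prod_\sigma D_{g_\sigma}[\phi]\Big\rangle,\qquad\varepsilon=\frac{2\pi^2}{\beta U_2}.\tag{5}$$

Here $w$ is the winding number. With $\xi=2\pi\tau/\beta$,

$$\phi=w\xi+\sum_{k\ge1}(\phi_ke^{ik\xi}+{\rm c.c.}),\qquad\langle|\phi_k|^2\rangle=\frac{v_k}{k},\tag{6}$$

where the $\phi_k$ are independent complex Gaussians. The physical model has $v_k=1/\varepsilon k$. Other choices of $v_k$ describe retarded interactions.

In the wide-band limit, each channel contributes Nazarov's determinant [6], which Appendix A reduces to

$$D_g[\phi]=(1-g)^{|w|/2}\prod_j(1-g\lambda_j).\tag{7}$$

The numbers $\lambda_j\in[0,1]$ depend only on $\phi$, so $0\le D_g\le1$.

To define the model precisely, we first set $v_k=0$ for $k>M$ and then let $M\to\infty$. This limit is shown below to exist. The quantity of interest is

$$z(\rho)=\frac{Z(\rho)}{Z(0)},\qquad E(\rho)-E(0)=-\lim_{\beta\to\infty}\frac{\ln z(\rho)}{\beta}.\tag{8}$$

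All our inequalities for $z$ hold at every $\beta$.

### B. The Comparison Inequality

Consider two systems, unprimed and primed, with the same $\varepsilon$. We shall prove that

$$g'_\sigma\ge g_\sigma\ \text{ for all }\sigma\quad\text{and}\quad v'_k\le v_k\ \text{ for all }k\quad\Longrightarrow\quad z'(\rho)\ge z(\rho).\tag{9}$$

Call a real symmetric kernel $K[a,b]$ *positive* if every finite matrix $K[a_i,a_j]$ is positive semidefinite. Products, pointwise limits, and nonnegative linear combinations of positive kernels are positive.

Let $a$ and $b$ be smooth phases whose winding numbers $w_a,w_b$ are both integers or both half-odd integers. Appendix A shows that, in each of these two sectors and for $g'\ge g$,

$$D_g[a+b]\,D_{g'}[a-b]=\lim\sum_Sp_S\,Y_S[a]\,Y_S[b],\qquad p_S\ge0,\tag{10}$$

with real functionals $Y_S$. The left side is thus a positive kernel.

Now write the phases of the two systems as $\phi=a+b$ and $\phi'=a-b$. As $(w,w')$ runs over $\mathbb Z^2$, the pair $(w_a,w_b)$ runs once over the two sectors. Since $D_g$ is even in $\phi$, we may replace $e^{i\pi\rho w}$ by its real part, and

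$$\cos\pi\rho w'-\cos\pi\rho w=2\sin\pi\rho w_a\,\sin\pi\rho w_b .$$

Suppose first that $v_k,v_k'>0$ for $k\le M$. Up to a positive constant,

$$Z(0)Z'(\rho)-Z(\rho)Z'(0)=\sum_{\rm sectors}\ \sum_{w_a,w_b}\int da\,db\ \mu[a]\,K[a,b]\,\mu[b],\tag{11}$$

where

$$\mu[a]=\sin(\pi\rho w_a)\exp\Big[-\varepsilon w_a^2-\sum_kk\Big(\frac1{v_k}+\frac1{v_k'}\Big)|a_k|^2\Big],$$

$$K[a,b]=\exp\Big[2\sum_kk\Big(\frac1{v'_k}-\frac1{v_k}\Big){\rm Re}\,a_kb_k^*\Big]\prod_\sigma D_{g_\sigma}[a+b]\,D_{g'_\sigma}[a-b].$$

The exponent in $K$ is a positive kernel because $v_k'\le v_k$, and so is its exponential. The remaining factors are positive by Eq. (10). The sums and integrals converge absolutely, so Eq. (11) is nonnegative. Vanishing variances follow by continuity. This proves Eq. (9) at finite $M$.

### C. Consequences

Let $z_0(\rho)>0$ be the value of $z$ for uncoupled dots, which does not depend on the $v_k$. Equation (9) gives $z\ge z_0$, and $D_g\ge0$ gives $z\le1$. Equation (9) also shows that $z$ is nonincreasing in $M$. The limit $M\to\infty$ therefore exists, and Eq. (9) survives it.

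It follows that, **for any number of channels, $0\le f_\rho\le1$ and $f_\rho$ is nondecreasing in each $g_\sigma$.** Adding a channel amounts to raising one $g_\sigma$ from zero, so $f$ is also nondecreasing in $N_{\rm ch}$.

The same kernel relates $f$ to the effective charging energy $U_{\rm eff}=2E''(0)$. For two identical systems, $Z(\rho_1+\rho_2)Z(\rho_1-\rho_2)$ has the form of Eq. (11) with the two sines replaced by $\cos2\pi\rho_1w_a$ and $\cos2\pi\rho_2w_b$. As for lattice Gaussians [11], the Schwarz inequality then gives $z(\rho)^4\le z(2\rho)$. Hence

$$f\ge f_{1/2}\ge f_{1/4}\ge\dots\ge1-U_{\rm eff}/U_2 .\tag{12}$$

## III. Arbitrary Coupling for $N_{\rm ch}\le2$

Equation (9) yields an explicit bound if we can solve a model with smaller phase fluctuations than the physical one. We choose the *reference model*

$$v_k^*=\frac1{e^{\varepsilon k}-1}\le\frac1{\varepsilon k}.\tag{13}$$

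Appendix A writes the product of two channel determinants as a vacuum amplitude for two auxiliary fermion fields, $A$ and $B$, on the circle. Setting $a=\phi$ and $b=0$ in Eq. (A4), we have

$$D_{g_1}[\phi]D_{g_2}[\phi]=\langle\phi|\,\langle0_B|e^{-G_0}|0_B\rangle\,|\phi\rangle .$$

Here $G_0$ is the generator (A4) at $a=b=0$, and $|\phi\rangle$ is the $A$ vacuum after a gauge transformation by $\phi$.

We now use two standard facts. The first is bosonization [14]. The state $|\phi\rangle$ has charge $Q=w$, up to an immaterial sign, and is a coherent state of the density bosons $\hat b_k$ with amplitudes of modulus $\sqrt k\,|\phi_k|$. Moreover, the fermionic kinetic energy equals $L_0=Q^2/2+\sum_kk\,\hat b_k^\dagger\hat b_k$.

The second is that a Gaussian mixture of coherent states with mean squared amplitude $v_k$ is the thermal state with occupation $v_k$ [15]. For the choice (13), every mode has inverse temperature $\varepsilon$, and the weight $e^{-\varepsilon w^2/2}$ supplies the charge term of $L_0$. Therefore

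$$Z^*(\rho)=\prod_{k\ge1}(1-e^{-\varepsilon k})\ {\rm Tr}_A\Big[e^{-\varepsilon L_0+i\pi\rho Q}\,\langle0_B|e^{-G_0}|0_B\rangle\Big].\tag{14}$$

This is a free-fermion trace. For $\nu=\frac12,\frac32,\dots$, collect the particle and hole annihilation operators into $\mathbf c_\nu=(A_\nu,A^\dagger_{-\nu})^T$ and $\mathbf d_\nu=(B_\nu,B^\dagger_{-\nu})^T$. With $g_\sigma=\sin^2\alpha_\sigma$,

$$L_0=\sum_\nu\nu\,\mathbf c_\nu^\dagger\mathbf c_\nu,\qquad G_0=\sum_\nu(\mathbf c_\nu^\dagger\,\mathsf M\,\mathbf d_\nu-{\rm H.c.}),\qquad\mathsf M=\begin{pmatrix}\alpha_2&\alpha_1\\\alpha_1&\alpha_2\end{pmatrix}.$$

Between $B$ vacua, $e^{-G_0}$ acts on each $A$ quasiparticle by the matrix $\cos\mathsf M$. Mode $\nu$ therefore contributes

$$\det\big[1+e^{-\varepsilon\nu}\,{\rm diag}(e^{i\pi\rho},e^{-i\pi\rho})\cos\mathsf M\big].$$

Both diagonal entries of $\cos\mathsf M$ equal $r_1r_2$, where $r_\sigma=\sqrt{1-g_\sigma}$, and its determinant is $1-g_1-g_2$. The exact partition function is thus

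$$Z^*(\rho)=\prod_{k\ge1}(1-e^{-\varepsilon k})\Big[1+2r_1r_2\cos(\pi\rho)\,e^{-\varepsilon(k-1/2)}+(1-g_1-g_2)\,e^{-\varepsilon(2k-1)}\Big].\tag{15}$$

Both extremes provide checks. At $g_1=g_2=0$, Jacobi's triple product turns Eq. (15) into $\sum_we^{-\varepsilon w^2/2+i\pi\rho w}$, as Eq. (5) requires. At $g_1=g_2=1$, only $w=0$ survives and $D_1=\exp(-\sum_kk|\phi_k|^2)$. Direct Gaussian integration then gives $\prod_k(1+2v_k^*)^{-1}$, which equals Eq. (15) by Euler's identity $\prod_k(1+q^k)(1-q^{2k-1})=1$.

As $\beta\to\infty$, the sum $\beta^{-1}\sum_k$ becomes $(U_2/2\pi^2)\int_0^1du/u$, with $u=e^{-\varepsilon k}$. Since $z\le z^*$ by Eq. (9), the physical ground-state energy obeys

$$E(\rho)-E(0)\ge\frac{U_2}{2\pi^2}\int_0^1\frac{du}u\,\ln\frac{1+2r_1r_2u+(1-g_1-g_2)u^2}{1+2r_1r_2u\cos\pi\rho+(1-g_1-g_2)u^2}\tag{16}$$

**for all $g_1$, $g_2$, and $\rho$.**

Define $\mathcal L(c)=\sum_{m\ \rm odd}c^m/m^2$, so that $\int_0^1(du/u)\ln[(1+cu)/(1-cu)]=2\mathcal L(c)$ and $\mathcal L(1)=\pi^2/8$. The numerator in Eq. (16) is $(1+r_1u)^2$ when $g_2=0$, and $(1+u)[1+(1-2g)u]$ when $g_1=g_2=g$. Setting $\rho=1$ gives

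$$1-f\ \ge\ \begin{cases}\dfrac8{\pi^2}\,\mathcal L(\sqrt{1-g}),&N_{\rm ch}=1,\\[2ex]\dfrac12+\dfrac4{\pi^2}\,\mathcal L(1-2g),&N_{\rm ch}=2.\end{cases}\tag{17}$$

The second line is Eq. (3). Because $\mathcal L$ is convex on $[0,1]$, it implies the simple rule $f\le g$ for $g\ge\frac12$.

Both bounds are equalities at $g=0$ and $g=1$. Near $g=1$ they behave as $(8/\pi^2)\sqrt R$ and $(4/\pi^2)R\ln(1/R)$. These are the known singular forms [2–4], with prefactors smaller by factors of $e^\gamma$ and $4e^\gamma/\pi$. Near $g=0$, the bounds overestimate $f$ by a factor of order $\ln(1/g)$.

## IV. The Strong-Coupling Limit for $N_{\rm ch}=2$

We start from the bosonized action of Ref. 1. Its barrier term is proportional to $\cos(\sqrt\pi\theta_c+\pi\rho/2)\cos(\sqrt\pi\theta_s)$. The pseudospin field $\theta_s$ has kernel $|\omega|$, and the charge field $\theta_c$ has kernel $|\omega|+2U_2/\pi$.

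For general $v_k$, the charge kernel is $|\omega_k|(1+2v_k)$, where $\omega_k=2\pi k/\beta$. A reference model with charging energy $U_*$ therefore has the kernel $|\omega|\coth(\pi|\omega|/2U_*)$. We now choose $U_*=4e^\gamma U_2/\pi$, measure energies in units of $U_*/2$, and put $s=U_*\tau/2$. The function $h=\exp[-\pi\langle\theta_c(\tau)\theta_c(0)\rangle]$ is then

$$h(s)=\exp\Big[-\int_0^\infty\frac{\cos ks\ dk}{k+e^{-\gamma}}\Big]\ \ \text{(physical)},\qquad h(s)=\tanh s\ \ \text{(reference)}.\tag{18}$$

With this choice, both models have $h\simeq s$ at short times and $h\to1$ at long times.

Expand in the barrier, and write $s_{ij}=s_j-s_i$ and $h_{ij}=h(|s_{ij}|)$. After fermionization [4], Wick's theorem turns the pseudospin average into a Pfaffian. The charge average is Gaussian, so

$$Z(\rho)\propto\sum_py^p\int_{s_1<\dots<s_{2p}}d^{2p}s\ {\rm Pf}\Big(\frac1{s_{ij}}\Big)\,C_\rho,\qquad C_\rho=\sum_{q_i=\pm1}e^{i\pi\rho\sum_iq_i/2}\prod_{i<j}h_{ij}^{q_iq_j},\tag{19}$$

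where $y$ is proportional to the squared barrier strength.

A short-time cut-off is understood. The barrier is exactly marginal for $s\ll1$ [16], so the cut-off only adds a $\rho$-independent energy and renormalizes $y$ by a finite amount. This renormalization comes from times at which $h=s$. It is therefore the same in the two models.

For two vertices, $C_\rho$ equals $\kappa_0=2(h^{-1}+h)$ at $\rho=0$ and $\kappa_1=2(h^{-1}-h)$ at $\rho=1$. For any number of vertices, we write

$$C_\rho={\rm Pf}\,[\kappa_\rho(s_{ij})]+\delta C_\rho .$$

The first term describes two free Majorana fields with a bilinear coupling, and it sums to the square root of a determinant. Its contribution to $E(1)-E(0)$ is

$$\Delta_{\rm I}=\int_0^\infty\frac{dk}{2\pi}\ln\frac{1+xJ_0(k)}{1+xJ_1(k)},\qquad J_\rho(k)=\frac1\pi\int_0^\infty ds\,\kappa_\rho(s)\sin ks,\tag{20}$$

where $x=2\pi^2y+O(y^2)$ is the renormalized coupling.

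The remainder $\delta C_\rho$ first appears with four vertices. Let $T_l$ be the product of the three $h_{ij}$ that do not involve vertex $l$. Appendix B shows that the combination we need is a perfect square:

$$\delta C_0-\delta C_1=4\mathcal N,\qquad\mathcal N=\frac{(T_1-T_2+T_3-T_4)^2}{\prod_{i<j}h_{ij}}.\tag{21}$$

We can now determine $x$. For $h=\tanh s$ and $i<j<l$, the addition theorem reads $h_{ij}h_{jl}h_{il}=h_{ij}+h_{jl}-h_{il}$, which makes $\mathcal N$ vanish. In addition, $J_0=\coth(\pi k/4)$ and $J_1=\tanh(\pi k/4)$. With $u=e^{-\pi k/2}$, Eq. (20) coincides with the exact reference energy, the right side of Eq. (16) at $\rho=1$ and $U_2\to U_*$, provided that

$$x=\frac{1-g}{g}=R+R^2+\dots\tag{22}$$

This fixes $x$ through order $R^2$, and the same relation applies to the physical model.

For the physical $h$, Appendix B evaluates Eq. (20) and the contribution $\Delta_{\rm II}$ of Eq. (21). Through order $x^2$,

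$$\Delta_{\rm I}=\frac{2x}{\pi^2}\Big[\ln\frac1x+c_1\Big],\tag{23}$$

$$\Delta_{\rm II}=\frac{2x^2}{\pi^2}\Big[\Phi_3\ln\frac{\pi}{4e^\gamma x}+\Phi_4\Big].\tag{24}$$

The constant $c_1$ is exactly that of Ref. 1. The new constants are

$$\Phi_3=\frac1{\pi^2}\int_0^\infty\!\!ds\int_0^\infty\!\!ds'\Big(\frac1s+\frac1{s'}-\frac1{s+s'}\Big)\frac{[h(s)+h(s')-h(s+s')-h(s)h(s')h(s+s')]^2}{h(s)\,h(s')\,h(s+s')},\tag{25}$$

$$\Phi_4=\lim_{L\to\infty}\Big[\frac1{2\pi^2}\int_{0=s_1<s_2<s_3<s_4<L}\!\!d^3s\,\Big(\frac1{s_{12}s_{34}}-\frac1{s_{13}s_{24}}+\frac1{s_{14}s_{23}}\Big)\mathcal N-\Phi_3\ln L\Big].\tag{26}$$

Both are finite pure numbers that require no ultraviolet cut-off.

In our units, $1-f=(8e^\gamma/\pi)(\Delta_{\rm I}+\Delta_{\rm II})$. Inserting Eq. (22), we obtain

$$\boxed{\,f=1+\frac{16e^\gamma}{\pi^3}\Big[R\ln R-c_1R+(1+\Phi_3)R^2\ln R-c_2R^2\Big]+\dots\,}\tag{27}$$

where

$$c_2=c_1-1+\Phi_4-\Phi_3\ln(4e^\gamma/\pi).$$

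The omitted terms are of order $R^3$, up to logarithms.

The first two terms reproduce Eq. (2). There is no $R^2\ln^2R$ term. Since the integrand of $\Phi_3$ is nonnegative and not identically zero, the coefficient of $R^2\ln R$ exceeds $16e^\gamma/\pi^3\approx0.919$. Equation (2) therefore overestimates $f$ sufficiently close to $g=1$.

## V. Insensitivity to High-Energy Structure

### A. The Form of the Cut-Off

Reference 1 tested the two terms of Eq. (2) against a family of bosonic cut-offs. For a cut-off on the charging interaction, Eq. (9) gives a counterpart valid for every $g_\sigma$ and $N_{\rm ch}$.

Multiply the physical $v_k$ by any factors $\zeta_\Lambda(k)\in[0,1]$ that tend to 1 for each $k$ as $\Lambda\to\infty$. Call the resulting ratio $z_\Lambda$, and let a subscript $M$ denote removal of the modes with $k>M$. Equation (9) gives

$$z\le z_\Lambda\le z_{\Lambda,M}.$$

As $\Lambda\to\infty$, the right side tends to $z_M$, since only finitely many variances are involved. As $M\to\infty$, $z_M$ tends to $z$. Thus $z_\Lambda\to z$ at every temperature, whatever the shape of $\zeta_\Lambda$.

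### B. The Filling Fraction

Reference 1 found that the filling fraction $F$ cancels from $f$ through order $g^2$ and asked whether such cancellations persist at higher orders. In the wide-band limit they do. Appendix A shows that the hopping amplitude, level spacing, and filling fraction enter $D_g$ only through $g$. This fact is implicit in Nazarov's scattering formulation [6].

## VI. Conclusion

The peak splitting is monotonic in every channel conductance, for any number of channels. For one and two channels it obeys the closed-form bounds of Eq. (17) at all conductances. For two channels, its strong-coupling expansion now extends through order $(1-g)^2$.

The full curve $f(g)$ is still not determined. The explicit bound is one-sided, and we have no analogue of it for $N_{\rm ch}\ge3$. The constants $\Phi_3$ and $\Phi_4$ have been reduced to integrals but not evaluated numerically, and the $g^3$ term at finite $N_{\rm ch}$ has not been calculated here.

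## Appendix A: Details of the Arbitrary-Coupling Calculation

### 1. The Channel Determinant

In a wide flat band, the local Green function of either dot is $-(i\pi/\delta)(\Sigma+i\eta)$. Here $\Sigma$ is the sign of the fermionic Matsubara frequency and $\eta=\pi^{-1}\ln[F/(1-F)]$. With $\chi=(\pi t/\delta)^2$ and $\Sigma_\phi=e^{-i\phi}\Sigma e^{i\phi}$, a channel with hopping amplitude $t$ contributes

$$\frac{\det[1+\chi(\Sigma+i\eta)(\Sigma_\phi+i\eta)]}{\det[1+\chi(\Sigma+i\eta)^2]}.\tag{A1}$$

For smooth $\phi$, the reflections $\Sigma$ and $\Sigma_\phi$ differ by a trace-class operator. The space of antiperiodic functions then splits [17] into three kinds of invariant subspace:

- a subspace on which the two reflections agree;
- planes, labeled by $j$, in which their positive eigenvectors have squared overlap $1-\lambda_j$;
- $|w|$ unpaired vectors on which they are opposite, the number being fixed by the index of the gauge transformation.

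In plane $j$, both reflections are traceless and ${\rm tr}\,\Sigma\Sigma_\phi=2(1-2\lambda_j)$. The numerator of Eq. (A1) is therefore

$$1+2\chi(1-2\lambda_j-\eta^2)+\chi^2(1+\eta^2)^2,$$

and the denominator is the same expression at $\lambda_j=0$. Their ratio is $1-g\lambda_j$, where

$$g=\frac{4\chi}{|1+(1+i\eta)^2\chi|^2}\tag{A2}$$

is precisely the conductance given in Ref. 1.

An unpaired vector contributes $[1-\chi(1+\eta^2)]/[1+\chi(1\pm i\eta)^2]$, whose modulus is $\sqrt{1-g}$. The total phase is proportional to $w$, so it only shifts the origin of $\rho$ [6], which we place at the symmetric point. This establishes Eq. (7).

### 2. The Operator Form

We next represent the barrier as an SU(2) rotation, an idea familiar from boundary conformal field theory [16]. Let $A(\xi)$ and $B(\xi)$ be antiperiodic complex fermion fields on the circle, and let $|0\rangle$ have their negative modes filled. For $g=\sin^2\alpha$ with $0\le\alpha\le\pi/2$,

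$$D_g[\phi]=\langle0|\exp\Big[-\alpha\oint d\xi\,(e^{i\phi}A^\dagger B-{\rm H.c.})\Big]|0\rangle .\tag{A3}$$

To verify this, absorb $e^{i\phi}$ into one field. The exponential then rotates the two species into each other by the angle $\alpha$.

Plane $j$ contains one fermion of each species, in orbitals with squared overlap $1-\lambda_j$. Its amplitude is the $2\times2$ determinant $\cos^2\alpha+(1-\lambda_j)\sin^2\alpha=1-g\lambda_j$. An unpaired orbital is occupied by one species only and gives $\cos\alpha$. Orbitals occupied by both species or by neither give 1. The product is Eq. (7).

The operators $A^\dagger B$ and $B^\dagger A$ generate a level-one SU(2) current algebra. The exchange $B\leftrightarrow B^\dagger$ preserves $|0\rangle$ and gives a second such algebra, which commutes with the first. This is the SO(4) structure of spin and pairing operators [18].

The ket $|0\rangle$ is annihilated by the nonnegative modes of both algebras, and the bra by the nonpositive modes. Vacuum amplitudes therefore factorize between the two. For $g'=\sin^2\alpha'$, we obtain

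$$D_g[a+b]\,D_{g'}[a-b]=\langle0|e^{-G}|0\rangle,\qquad G=\oint d\xi\,\big[\alpha\,e^{i(a+b)}A^\dagger B^\dagger+\alpha'e^{i(a-b)}A^\dagger B-{\rm H.c.}\big].\tag{A4}$$

### 3. Positivity

Introduce Majorana fields by

$$e^{ia}A^\dagger=\frac{\psi_A^++i\psi_A^-}{\sqrt2},\qquad e^{ib}B^\dagger=\frac{\psi_B^++i\psi_B^-}{\sqrt2}.$$

Substitution gives

$$G=\oint d\xi\,\big[(\alpha'+\alpha)\,\psi_A^+\psi_B^++(\alpha'-\alpha)\,\psi_A^-\psi_B^-\big].$$

All four fields are antiperiodic when $w_a,w_b$ are integers and periodic when they are half-odd integers. In either sector, we expand them in the same real orthonormal basis of sines and cosines, with coefficients $\gamma_j/\sqrt2$ and $\gamma_j^2=1$. Let $j$ label both the basis function and the sign $\pm$. Then

$$e^{-G}=\prod_j\big(\cos\vartheta_j-\sin\vartheta_j\,\gamma_j^A\gamma_j^B\big),\qquad\vartheta_j=\tfrac12(\alpha'\pm\alpha).\tag{A5}$$

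Truncate this product at a finite frequency. The factors of any one nonzero frequency together act as the identity when that frequency contains no quasiparticles. For smooth $a$ and $b$, the state $|0\rangle$ is a normalizable vector in the quasiparticle Fock space, so the truncated amplitudes converge.

Now expand the truncated product over subsets $S$ of the indices. Subsets of odd size have zero expectation value, by the fermion parity of $A$. For $|S|=2m$, let $\gamma_S$ be the ordered product of the $\gamma_j$ with $j\in S$. Then

$$\prod_{j\in S}(-\gamma_j^A\gamma_j^B)=(-1)^m\gamma_S^A\gamma_S^B=(i^m\gamma_S^A)(i^m\gamma_S^B).$$

The operator $i^m\gamma_S^A$ is Hermitian, so $Y_S[a]=\langle0|i^m\gamma_S^A|0\rangle$ is real. The $B$ factor is the same functional of $b$. This gives Eq. (10), with

$$p_S=\prod_{j\in S}\sin\vartheta_j\prod_{j\notin S}\cos\vartheta_j .$$

If $g'\ge g$, every $\vartheta_j$ lies in $[0,\pi/2]$, and hence $p_S\ge0$.

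## Appendix B: Details of the Strong-Coupling Calculation

### 1. The Four-Vertex Identity

Let $\Pi=\prod_{i<j}h_{ij}$. Only charge assignments with $\sum_iq_i=\pm2$ distinguish $\rho=0$ from $\rho=1$. If vertex $l$ carries the minority sign, the weight is $T_l^2/\Pi$. Thus

$$C_0-C_1=4\sum_lT_l^2/\Pi .$$

For a pairing $\{ij|kl\}$, we have $T_kT_l=\Pi\,h_{ij}/h_{kl}$, and so

$$\kappa_0(s_{ij})\kappa_0(s_{kl})-\kappa_1(s_{ij})\kappa_1(s_{kl})=8\Big(\frac{h_{ij}}{h_{kl}}+\frac{h_{kl}}{h_{ij}}\Big)=\frac{8(T_kT_l+T_iT_j)}{\Pi}.$$

The pairings $\{12|34\}$, $\{13|24\}$, and $\{14|23\}$ enter the Pfaffian with signs $+,-,+$. Subtracting them from $C_0-C_1$ completes the square in Eq. (21).

### 2. The First Contribution

Put $\Gamma=4x/\pi$. At small $k$, $xJ_0\simeq\Gamma/k$, so $\Gamma$ is the width of Matveev's resonance. We separate $\ln(1+\Gamma/k)$ from the integrand of Eq. (20) and expand the rest in $x$. Since $1-h=O(s^{-2})$ at long times, $J_0-4/\pi k=O(k)$, and the expansion holds with error $O(x^3\ln x)$.

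Note that $J_0\mp J_1=(4/\pi)\int_0^\infty ds\,h^{\pm1}\sin ks$. The separated logarithm and the first-order term give

$$\int_0^\infty\frac{dk}{2\pi}\Big[\ln\Big(1+\frac\Gamma k\Big)+\Gamma\int_0^\infty ds\,(h-1)\sin ks\Big]=\frac\Gamma{2\pi}\big[1-\ln(e^\gamma\Gamma)+\Phi_2\big],\tag{B1}$$

where

$$\Phi_2=\lim_{L\to\infty}\Big[\int_0^L\frac{ds}s\,h(s)-\ln L\Big].$$

To derive Eq. (B1), insert a factor $e^{-\epsilon k}$. As $\epsilon\to0$, the two integrals over $k$ become $\Gamma[1-\ln(e^\gamma\Gamma\epsilon)]$ and $\Gamma(\Phi_2+\ln\epsilon)$.

The second-order term vanishes. Indeed, Parseval's theorem gives

$$\int_0^\infty dk\Big[J_0^2-J_1^2-\Big(\frac4{\pi k}\Big)^2\Big]=\frac8\pi\int_0^\infty ds\,\big[(h^{-1}-1)h+(h-1)\big]=0 .$$

Equation (23) follows, with $c_1=1-\ln(4e^\gamma/\pi)+\Phi_2$.

Rescaling the integral that defines the constant $\Phi$ of Ref. 1 gives $\Phi=\ln(\pi/2)-\Phi_2$. Hence $c_1=1-\ln(8e^\gamma/\pi^2)-\Phi$, in agreement with that work.

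### 3. The Second Contribution

At order $y^2$, Eq. (21) contributes $4y^2\int d^3s\,{\rm Pf}(1/s_{ij})\,\mathcal N$ to $E(1)-E(0)$.

This integral converges at short times. When two, three, or four vertices approach within a distance $\ell$, the alternating sum of the $T_l$ is of order $\ell$, $\ell^2$, or $\ell^4$, respectively. The product $\Pi$ is then of order $\ell$, $\ell^3$, or $\ell^6$, and the Pfaffian is of order $\ell^{-1}$, $\ell^{-1}$, or $\ell^{-2}$. The integrand is of order one in each case.

At long times, the alternating sum falls as an inverse square unless three vertices remain close together. The only divergence therefore comes from a compact triple at a large distance $s$ from the fourth vertex. In that region $\delta C_1\to0$, and the integrand tends to $1/s$ times the integrand of Eq. (25). The lone vertex may lie on either side, so the total tail is $8\pi^2\Phi_3\,y^2/s$.

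Choose $L$ with $1\ll L\ll1/\Gamma$. By Eq. (26) and $x\simeq2\pi^2y$, configurations with $s_{14}<L$ contribute

$$\frac{2x^2}{\pi^2}\,(\Phi_4+\Phi_3\ln L).\tag{B2}$$

Larger separations matter only for $\rho=0$. On those scales $h=1$, and Eq. (19) describes a resonant level with two-vertex weight $4y/s$. Comparing this weight with the tail above shows that compact triples act as extra single vertices. They change $y$, and hence $\Gamma$, by the fraction $2\pi^2\Phi_3y=\Phi_3x$.

We need the resonant-level contribution with pair separations below $L$ removed, since those are already counted in Eq. (B2). It is given by Eq. (B1) with $h=\Theta(s-L)$, for which $\Phi_2=-\ln L$. Its change is

$$\Phi_3x\ \Gamma\frac{\partial}{\partial\Gamma}\Big\{\frac\Gamma{2\pi}\big[1-\ln(e^\gamma\Gamma L)\big]\Big\}=-\frac{2x^2}{\pi^2}\,\Phi_3\ln(e^\gamma\Gamma L).\tag{B3}$$

The scale $L$ cancels between Eqs. (B2) and (B3), leaving Eq. (24). Larger clusters cost another power of $y$, and corrections for the finite size of a cluster cost another power of $\Gamma$. Both enter at order $x^3$, up to logarithms.
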